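# Galois closures of essentially finite covers over regular bases of dimension at most two

Claude

*Autonomous unpublished manuscript*

**Abstract.** Antei and Emsalem constructed the Galois closure of an essentially finite cover of a proper scheme over a field. We construct it for proper flat families over any regular Noetherian base of dimension at most two, in equal or mixed characteristic. In characteristic $p$ this is optimal: over every other Noetherian domain there is a tower of two torsors, with smooth connected fibres, that has no Galois closure. We also construct Nori's fundamental group scheme over regular bases of dimension at most two, describe its representations, and prove the exact sequence of a torsor.

## 1. Introduction

### 1.1. Previous results

Let $X$ be a proper, reduced, connected scheme over a field $k$, with a rational point. To a pointed essentially finite cover $Y\to X$, Antei and Emsalem [AE, Theorem 1.1] attach a torsor $\hat Y\to X$ under a finite group scheme, with a universal morphism $\lambda:\hat Y\to Y$.

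The strongest version I know is due to Antei, Biswas, Emsalem, Tonini and Zhang [ABETZ, Theorems I–III]. They allow pseudo-proper inflexible stacks over a field, and they treat towers of torsors. They prove that $\lambda$ is faithfully flat when $Y$ is *inflexible*, meaning that every morphism from $Y$ to a finite stack factors through a finite gerbe [BV]. The hypothesis $H^0(Y,\mathcal O_Y)=k$ of [AE] is not enough for this: if $Y$ is the trivial square-zero extension of $X$ by a nontrivial torsion line bundle, then $\lambda$ factors through $Y_{\rm red}$. Li and Wang [LW] recently studied the related exact sequences, again over a field.

Over other bases, the following is known.

* Garuti [G] claimed a Galois closure for arbitrary towers of torsors. The claim is disproved in [ABETZ].
* Antei, Emsalem and Gasbarri [AEG] construct the fundamental group scheme over a Dedekind base, when $X$ is normal or has reduced fibres. They do not determine which vector bundles come from it.
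* Mehta and Subramanian [MS] give a Tannakian construction for smooth projective schemes over Witt vectors. Hai and dos Santos [HdS] give one for flat projective schemes over a Henselian Japanese discrete valuation ring, and prove that it classifies finite torsors when the generic fibre is normal.

### 1.2. Definitions

Throughout, $S$ is an integral Noetherian scheme with function field $K$, and $X\to S$ is proper and flat with a section $x$. A subscript $x$ denotes pull-back along this section.

A *cover* is a finite locally free surjection. It is *pointed* if an $S$-point above $x$ is given. Unless stated otherwise, a *torsor* $(T,G,t)$ is a pointed right torsor over $X$ under a finite locally free $S$-group scheme. It is *$\mathcal O$-connected* if the direct image of $\mathcal O_T$ on $S$ is $\mathcal O_S$. Over a field, these are the quotient torsors of [AE].

A torsor *dominates* a pointed cover $Y$ if it has a pointed faithfully flat $X$-morphism to $Y$. As in [AE], a *Galois closure* of $Y$ is a final object among the $\mathcal O$-connected torsors equipped with such a morphism.

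A vector bundle $E$ on $X$ is *essentially finite* if $E_K$ is essentially finite in Nori's sense and every fibre $E_s$ is numerically flat. This holds, in particular, if all fibres are essentially finite. A cover $f:Y\to X$ is *essentially finite* if $f_*\mathcal O_Y$ is.

Consider the condition

> $(*)$ $S$ is normal, $X_K$ is reduced and connected, and $\mathcal O_X$ is integrally closed in $\mathcal O_X\otimes K$.

We call $X/S$ **admissible** if $(*)$ holds, $S$ is regular of dimension at most $2$, and the fibres over points of codimension $2$ are reduced. There are two main examples.

* $S$ is regular of dimension at most $2$, and all fibres are reduced and connected (see §2.2).
* $S$ is Dedekind, and $X$ is normal and connected. The fibres may then be non-reduced.

### 1.3. New results

**Theorem A (Galois closure).** *Let $X/S$ be admissible and let $f:(Y,y)\to(X,x)$ be a pointed essentially finite cover.*

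1. *There are an $\mathcal O$-connected torsor $(\hat Y,G,\hat y)$ and an action of $G$ on $Y_x$ with $Y\cong\hat Y\times^GY_x$. Its generic fibre is the monodromy torsor of $f_*\mathcal O_{Y_K}$. There is a unique pointed $X$-morphism $\lambda:\hat Y\to Y$.*
2. *Let $T$ be an $\mathcal O$-connected torsor and $\mu:T\to Y$ a pointed faithfully flat $X$-morphism. Then $\mu=\lambda u$ for a unique morphism of torsors $u:T\to\hat Y$.*
3. *Suppose that one of the following holds:*
   * *(a) every fibre $Y_s$ is inflexible, for instance reduced and connected;*
   * *(b) $Y/S$ is admissible;*
   * *(c) some $\mathcal O$-connected torsor dominates $Y$.*

   *Then the stabilizer $G_y$ is finite locally free and $\lambda$ is a $G_y$-torsor. In particular, $\hat Y$ is the Galois closure of $Y$.*

For $S=\operatorname{Spec}k$ this is the main theorem of [AE], in the corrected form of [ABETZ]. It rests on the following criterion.

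**Theorem B.** *Let $X/S$ be admissible. A vector bundle $E$ on $X$ is associated with a torsor and a representation if and only if it is essentially finite.*

*In that case $E\cong T\times^GE_x$ for an $\mathcal O$-connected torsor $(T,G,t)$ whose generic fibre is the monodromy torsor of $E_K$. Every $\mathcal O$-connected torsor on which $E$ becomes a pull-back from $S$ has a unique morphism to $T$.*

**Theorem C.** *Let $X/S$ be admissible.*

1. *Let $Y\to X$ be a pointed essentially finite cover that is a torsor or has inflexible generic fibre. For every torsor $Z\to Y$, the cover $Z\to X$ is essentially finite. If $Y$ is a torsor, all $X_s$ are reduced, and $H^0(Z_s,\mathcal O)=k(s)$ for all $s$, then $Z\to X$ has a Galois closure.*
2. *There is a limit $\pi=\pi(X/S,x)$ of finite locally free $S$-groups such that, for every finite locally free $H$, the set $\operatorname{Hom}(\pi,H)$ classifies pointed $H$-torsors. Representations of $\pi$ on vector bundles over $S$ are equivalent to essentially finite bundles on $X$.*
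3. *If $Y$ is as in Theorem A(3)(a) or (b), the stabilizer $\pi_y$ classifies pointed torsors over $Y$ in the same way. If moreover $Y$ is an $H$-torsor, then $1\to\pi_y\to\pi\to H\to1$ is exact.*

**Theorem D (optimality).** *Let $S=\operatorname{Spec}R$, where $R$ is a Noetherian domain of characteristic $p>0$. The following are equivalent.*

1. *$R$ is regular of dimension at most $2$.*
2. *For every pointed smooth projective $X/S$ with connected fibres, every pointed essentially finite cover with smooth connected fibres over $S$ has a Galois closure.*

*When (1) fails, there is a counterexample that is a tower of two torsors and whose total space is an abelian scheme.*

To my knowledge, Theorem D is new, and Theorems A, C(1) and C(3) are new whenever $\dim S>0$. In dimension one, the existence of $\pi$ is essentially in [AEG], and Theorems B and C(2) overlap with [MS, HdS] in the settings recalled above. Here the base need not be local, Henselian or Japanese, $X$ need not be projective, $X_K$ need not be normal, and the closed fibres of $E$ need only be numerically flat. I do not claim optimality in mixed characteristic.

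## 2. Preliminaries

### 2.1. Numerically flat bundles

Let $Z$ be proper over a field $k$. A bundle on $Z$ is *numerically flat* if its pull-back to every smooth projective curve mapping to $Z_{\bar k}$ is semistable of degree $0$. Equivalently, the bundle and its dual are nef. We use the following standard facts (see [N, Chapter I] and [L]).

* **(F1)** Numerical flatness is preserved by field extension, pull-back, duals, tensor products and extensions. It can be checked after a finite surjective pull-back. It passes to subbundles and quotient bundles with numerically trivial determinant.
* **(F2)** If $Z$ is connected, a morphism of numerically flat bundles has the same rank at every point. (This holds on curves by semistability, and any two closed points are joined by a chain of curves.) If $Z$ is also reduced, the kernel, image and cokernel are numerically flat bundles.

Every representation of $\mathrm{GL}_n$ over a field is a subquotient of a sum of tensor constructions, and its determinant is a power of $\det$. So (F1) gives:

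* **(F3)** A bundle obtained from a numerically flat bundle of rank $n$ through a representation of $\mathrm{GL}_n$ is numerically flat.

We say that a bundle on $X$ is **NF** if its restriction to every fibre is numerically flat.

### 2.2. Extension from codimension one

Let $R$ be a normal Noetherian domain and $M$ a flat $R$-module. For $0\ne a\in R$, tensor the injection $R/a\to\bigoplus_{\operatorname{ht}\mathfrak p=1}R_{\mathfrak p}/a$ with $M$. This gives
$$M=\bigcap_{\operatorname{ht}\mathfrak p=1}M_{\mathfrak p}\quad\text{inside }M\otimes K.\tag{1}$$
Thus, if $S$ is normal and an open set $U\subset S$ contains all points of codimension $1$, sections of $S$-flat quasi-coherent sheaves extend uniquely from $X_U$ to $X$.

By (1), the last condition in $(*)$ can be checked over discrete valuation rings. There it holds if the special fibre is reduced: if $\varpi$ is a uniformizer and $a/\varpi^n$ is integral with $n>0$, then $a$ is nilpotent modulo $\varpi$, hence divisible by $\varpi$.

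Under $(*)$, the direct image of $\mathcal O_X$ is a finite $\mathcal O_S$-subalgebra of $K$, so it equals $\mathcal O_S$. All fibres of $X$ are therefore connected. For the same reason, a torsor is $\mathcal O$-connected as soon as its generic fibre is.

### 2.3. Rigidity

The next lemma is essentially Nori's. It does not use $(*)$.

**Lemma 1.** *Let $(T,G,t)$ be an $\mathcal O$-connected torsor.*

1. *Let $Q$ be a pointed torsor under an affine $S$-group $H$. There is at most one pointed $X$-morphism $u:T\to Q$, and any such morphism is equivariant for a unique homomorphism $G\to H$.*
2. *If a pointed cover $Y$ becomes a pull-back from $S$ on $T$, there is exactly one pointed $X$-morphism $T\to Y$.*
3. *The functor $V\mapsto T\times^GV$ is fully faithful on representations on vector bundles.*

*Proof.* Every morphism from $T$ to an affine $S$-scheme factors through $S$. By flat base change, every such morphism from $T\times_SG$ factors through $G$.

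Two morphisms as in (1) differ by a map $T\to H$ that is trivial at $t$, so they agree. Write $u(zg)=u(z)\varphi(z,g)$. Then $\varphi$ does not depend on $z$, and hence is a homomorphism.

In (2), the $X$-morphisms $T\to Y$ are the $S$-morphisms $T\to Y_x$, that is, the elements of $Y_x(S)$. In (3), morphisms of associated bundles are $G$-equivariant maps $V_T\to V'_T$, and every map $V_T\to V'_T$ comes from $S$. ∎

### 2.4. Results over a field

Let $Z$ be proper, reduced, connected and pointed by $z$ over a field. By [N] (see also [BV]), essentially finite bundles are the representations of Nori's group $\pi^N$, and pointed $G$-torsors are the homomorphisms $\pi^N\to G$. A torsor is $\mathcal O$-connected exactly when this homomorphism is faithfully flat.

The *monodromy group* of an essentially finite bundle $E$ is the image of $\pi^N$ in $\mathrm{GL}(E_z)$. The corresponding *monodromy torsor* is $\mathcal O$-connected, and is a closed subscheme of the frame bundle of $E$. Together with Lemma 1, this gives three facts about an $\mathcal O$-connected torsor $g:T'\to Z$.

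* **(N1)** A pointed morphism from $T'$ to the frame bundle of $E$ factors through the monodromy torsor.
* **(N2)** An essentially finite subbundle of $g_*\mathcal O_{T'}$ becomes trivial on $T'$.
* **(N3)** A morphism from $T'$ to another $\mathcal O$-connected torsor is faithfully flat on structure groups.

We also use the following results from [ABETZ].

* **(I1)** A proper, reduced, connected scheme with a rational point is inflexible (Remark 1.2).
* **(I2)** Let $f:Y\to Z$ be an essentially finite cover of a proper inflexible $k$-scheme. If $Y$ is inflexible, $f_*$ preserves essentially finite bundles. If $f$ is a torsor, $Y$ is inflexible if and only if $H^0(Y,\mathcal O)=k$ (Theorem I).
* **(I3)** A tower of two finite torsors over a proper inflexible $k$-scheme is an essentially finite cover (Theorem III).

Only Theorem C uses (I2) and (I3).

## 3. Finiteness of the monodromy

The basic tool is a maximum principle: a section that is integral at the base point is integral everywhere. Its proof rescales a section, as in Langton's work on semistable reduction.

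**Lemma 2.** *Assume $(*)$, with $S=\operatorname{Spec}R$. Let $V$ be an NF bundle and $\sigma\in H^0(X_K,V_K)$. If $x^*\sigma\in V_x$, then $\sigma\in H^0(X,V)$.*

*Proof.* By (1), we may assume that $R$ is a discrete valuation ring, with uniformizer $\varpi$ and residue field $k$.

Let $\xi$ be an associated point of $X_k$, and let $(O,\mathfrak n)$ be the local ring of $X$ at $\xi$. There is $z\in\varpi^{-1}O\setminus O$ with $z\mathfrak n\subset O$. If $z\mathfrak n\subset\mathfrak n$, then $z$ is integral over $O$, because $\mathfrak n$ contains the nonzerodivisor $\varpi$. This contradicts $(*)$. So $z\mathfrak n=O$, and $O$ is a discrete valuation ring. Let $v_\xi$ be its valuation, normalized by $v_\xi(\varpi)=1$.

For a section $\tau$ over $X_K$ of a bundle on $X$, let $v_\xi(\tau)$ be the least valuation of its coordinates in a basis at $\xi$. Put $v(\tau)=\min_\xi v_\xi(\tau)$. Then $\tau$ extends to $X$ if $v(\tau)\ge0$. Indeed, suppose it does not, and take the least $c>0$ for which $\varpi^c\tau$ extends. Its reduction modulo $\varpi$ has a nonzero germ at some associated point $\xi$, so $v_\xi(\tau)<1-c\le0$.

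Now suppose that $v(\sigma)=-a/b$ with positive integers $a,b$. The section $\tau=\varpi^a\sigma^{\otimes b}$ of $V^{\otimes b}$ has $v(\tau)=0$. It therefore extends to $X$ and has nonzero value at some point of $X_k$. By (F2), it has nonzero value at every point of $X_k$. But $x^*\tau=\varpi^a(x^*\sigma)^{\otimes b}$ vanishes modulo $\varpi$. Hence $v(\sigma)\ge0$. ∎

For the rest of §§3–4, assume $(*)$ and let $E$ be essentially finite of rank $n$. Let
$$P=\underline{\operatorname{Isom}}(E_x\otimes\mathcal O_X,E)$$
be its frame bundle. This is a $\mathrm{GL}(E_x)$-torsor, pointed by the identity frame $t$. Let $T_K\subset P_K$ be the monodromy torsor of $E_K$, with group $G_K$. Let $\overline G$ be the schematic closure of $G_K$ in $\mathrm{GL}(E_x)$.

**Proposition 3.** *The scheme $\overline G$ is finite over $S$.*

*Proof.* We may assume $S=\operatorname{Spec}R$ and $E_x=R^n$. It suffices to show that, for every $a\in R[\mathrm{GL}_n]$, the characteristic polynomial of $a$ acting on $K[G_K]$ has coefficients in $R$. By normality, we may assume that $R$ is a discrete valuation ring.

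Choose a finite extension $K'$ of the completion of $K$ over which all points of $G_K$ become rational. Let $R'$ be its valuation ring. The roots of the characteristic polynomial are the values $a(g)$ for $g\in G_K(K')$, and $R'\cap K=R$. So it suffices to prove that $G_K(K')\subset\mathrm{GL}_n(R')$.

The scheme $T_{K'}$ is connected, because $H^0(T_{K'},\mathcal O)=K'$. Let $\mathcal T$ be the normalization of $X_{R'}$ in $(T_{K'})_{\rm red}$. Since $R'$ is excellent, $\mathcal T$ is finite over $X_{R'}$. It is thus proper and flat over $R'$, and it satisfies $(*)$ by construction. For every $g\in G_K(K')$, the point $tg$ extends to an $R'$-point of $\mathcal T$ above $x$.

A vector $w\in R^n$ defines a section $z\mapsto z(w)$ of the pull-back of $E$ to $\mathcal T_{K'}$. Its value at $t$ is $w$. By Lemma 2 applied to $(\mathcal T,t)$, it extends to $\mathcal T$. Its value $gw$ at $tg$ therefore lies in $R'^n$. So $g$, and likewise $g^{-1}$, has entries in $R'$. ∎

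Let $U\subset S$ be the open set over which $\overline G$ is flat. It contains all points of codimension at most $1$. By flatness, $G_U:=\overline G|_U$ is a closed subgroup of $\mathrm{GL}(E_x)_U$.

**Proposition 4.** *The torsor $T_K$ extends to a pointed $G_U$-torsor $T_U\to X_U$ that is closed in $P_U$.*

*Proof.* The finite locally free group $G_U$ acts freely on $P_U$. So $P_U/G_U$ is affine over $X_U$, and $P_U\to P_U/G_U$ is a torsor. The reduction $T_K$ is a section of $P_U/G_U$ over $X_K$, that is, an algebra map
$$e:\mathcal O_{P_U/G_U}\longrightarrow\mathcal O_{X_U}\otimes K.$$
We show that $e$ takes values in $\mathcal O_{X_U}$. By (1), we may replace $U$ by the spectrum of a discrete valuation ring $R$.

The source of $e$ is the twist by $P$ of the representation $R[\mathrm{GL}_n/G_U]$. This representation is a union of finitely generated, hence free, subrepresentations $L$ [Se, §1.5]. Each twist $L(P)=P\times^{\mathrm{GL}_n}L$ is NF by (F3). The restriction of $e$ to $L(P)$ is a section of $L(P)^\vee$ over $X_K$. Its value at $x$ is evaluation at the identity coset, which lies in $L^\vee$. By Lemma 2, this section is integral.

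The section of $P_U/G_U$ thus extends to $X_U$. Let $T_U$ be its inverse image in $P_U$. It contains $t$, because it is closed and contains $t_K$. ∎

## 4. Codimension two, and the proof of Theorem B

**Lemma 5.** *Let $S=\operatorname{Spec}R$, with $(R,\mathfrak m,k)$ regular local of dimension $2$, and suppose that $X_k$ is reduced and connected. Let $\varphi:V\to V'$ be a morphism of vector bundles that are numerically flat on $X_k$. Then $W=\ker\varphi$ is a vector bundle that is numerically flat on $X_k$.*

*Proof.* Call a nonzero numerically flat bundle on $X_k$ *simple* if it has no proper nonzero numerically flat subbundle. By (F2), a nonzero map between simple bundles is an isomorphism. Let $\mathcal C$ be the category of coherent $\mathcal O_X$-modules having a finite filtration with simple quotients.

We claim that the kernel and cokernel of a map $h:M\to M'$ in $\mathcal C$ lie in $\mathcal C$. This is Ringel's simplification argument [R].

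Suppose first that $M$ is simple and $h\neq0$. Let $M'_i$ be the first step of the filtration of $M'$ that contains $h(M)$. Then $M\to M'_i/M'_{i-1}$ is an isomorphism, so $h$ is injective with cokernel in $\mathcal C$.

In general, induct on the length of the filtration of $M$, and let $M_1$ be its first step. If $h(M_1)=0$, apply the inductive hypothesis to $M/M_1\to M'$. Otherwise, $M/M_1\to M'/h(M_1)$ is a map in $\mathcal C$ with the same kernel and cokernel as $h$. This proves the claim, and it follows that $\mathcal C$ is also closed under images.

By flatness, $V/\mathfrak m^bV$ and $V'/\mathfrak m^bV'$ lie in $\mathcal C$ for all $b$. By the Artin–Rees lemma, there are $b\ge a\ge1$ with
$$W\cap\mathfrak m^aV\subset\mathfrak mW,\qquad\varphi(V)\cap\mathfrak m^bV'\subset\mathfrak m^a\varphi(V).$$
By the second inclusion, $W_a:=W/(W\cap\mathfrak m^aV)$ is the image of $\ker(\varphi\bmod\mathfrak m^b)$ in $V/\mathfrak m^aV$. So $W_a\in\mathcal C$.

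By the first inclusion, $W/\mathfrak mW=W_a/\mathfrak mW_a$. This is the cokernel of a map $W_a^{\oplus2}\to W_a$, so it lies in $\mathcal C$. As an $\mathcal O_{X_k}$-module it is an iterated extension of numerically flat bundles, hence a numerically flat bundle.

Finally, $W$ is $R$-flat, since locally $\operatorname{Tor}_1^R(W,-)=\operatorname{Tor}_3^R(\operatorname{coker}\varphi,-)=0$. So $W$ is locally free along $X_k$, and hence everywhere, by properness. ∎

**Proposition 6.** *If $X/S$ is admissible, $(T_U,G_U,t)$ extends to a torsor $(T,G,t)$ over $X$.*

*Proof.* The complement of $U$ is a finite set of points of codimension $2$. Let $j:X_U\to X$ be the inclusion, and let $B_U$ be the direct image of $\mathcal O_{T_U}$ on $X_U$.

We first show that $B=j_*B_U$ is a vector bundle. By flat base change and fpqc descent, we may assume that $S=\operatorname{Spec}R$ is local of dimension $2$ and $U$ is its punctured spectrum.

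By Proposition 3, there is a finite free subrepresentation $L\subset R[\mathrm{GL}_n]$, for left translation, that surjects onto $R[\overline G]$. For instance, take $\det^{-d}$ times the polynomials of degree at most $d'$, for suitable $d,d'$. Put $V=L(P)$. The surjection $L_U\to\mathcal O_{G_U}$ is $G_U$-equivariant. Twisting it by $T_U$ gives an exact sequence of bundles
$$0\to W_U\to V_U\to B_U\to0,$$
in which $W_U$ is associated with a representation of $G_U$. Let $r$ be the rank of $W_U$.

Characters of $G_K$ have finite order, so $(\det W_K)^{\otimes c}$ is trivial for some $c\ge1$. A generator is a section $\sigma$ of $(\bigwedge^rV)^{\otimes c}$ over $X_K$. After multiplying by a nonzero element of $R$, we may assume that $\sigma$ is defined on $X$. Exterior multiplication with the first tensor factor of $\sigma$ gives a map
$$\varphi:V\longrightarrow\textstyle\bigwedge^{r+1}V\otimes(\bigwedge^rV)^{\otimes(c-1)}.$$
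Its kernel on $X_K$ is $W_K$. Both $B_U$ and the target of $\varphi$ are $R$-torsion-free, so $W:=\ker\varphi$ restricts to $W_U$.

By (F3) and Lemma 5, $W$ is a vector bundle that is numerically flat on $X_k$. By Lemma 5 again, $D=\ker(V^\vee\to W^\vee)$ is a vector bundle. Its restriction to $X_U$ is $B_U^\vee$. By (1), $j_*B_U=D^\vee$, which is a vector bundle.

Now return to the original $S$. The direct image of $\mathcal O_{G_U}$ on $S$ is the reflexive hull of $\mathcal O_{\overline G}$. It is locally free, since $S$ is regular of dimension at most $2$.

By (1), maps of vector bundles extend uniquely from $U$ to $S$ and from $X_U$ to $X$. So the Hopf algebra structure extends and defines a finite locally free group $G$. The algebra structure, the coaction and the point extend to $T=\operatorname{Spec}B$. The inverse of the torsor isomorphism $B_U\otimes B_U\to B_U\otimes\mathcal O_{G_U}$ also extends. Hence $T$ is a $G$-torsor. ∎

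**Proof of Theorem B.** A bundle associated with a torsor is NF by (F1), and its generic fibre is essentially finite by Nori's theorem.

Conversely, let $E$ be essentially finite and take $T$ from Proposition 6. It is $\mathcal O$-connected because $T_K$ is. The maps $G_U\to\mathrm{GL}(E_x)$ and $T_U\to P$ extend by (1), since their targets are affine over $S$ and $X$ respectively. Hence $E\cong T\times^GE_x$.

Suppose that $E$ becomes a pull-back from $S$ on an $\mathcal O$-connected torsor $T'$. This gives a pointed morphism $T'\to P$. By (N1), it maps $T'_K$ into $T_K$. Since $T'$ is flat over $S$, it maps $T'_U$ into the closed subscheme $T_U$. By (1), the map $T'_U\to T_U$ extends to $T'\to T$. By Lemma 1, this is the unique morphism of torsors. ∎

**Remark 7 (other bases).** Proposition 6 is not needed when $\overline G$ is flat. So under $(*)$ alone, in any dimension, the conclusion of Theorem B holds for a given $E$ off a closed subset of $S$ of codimension at least $2$.

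If $S$ is also Nagata and the fibres are geometrically reduced, the conclusion holds after a projective birational base change $S'\to S$. Take for $S'$ the normalized closure of $U$ in the Grassmannian of locally free quotients of $\mathcal O_{\overline G}$ of rank $|G_K|$. Then $X_{S'}$ satisfies $(*)$. The algebra of the closure of $G_K$ over $S'$ is the tautological quotient, which is flat.

## 5. Proof of Theorem A

**Lemma 8.** *Let $X/S$ be admissible and let $(T,G,t)$ be a torsor. Let $F$ be a finite locally free $S$-scheme with an action of $G$, and let $y\in F(S)$. Put $Y=T\times^GF$ and $\lambda(z)=[z,y]$. Suppose that one of the following holds:*

* *(a) all $Y_s$ are inflexible;*
* *(b) $Y/S$ is admissible;*
* *(c) some faithfully flat morphism to $Y$ factors through $\lambda$.*

*Then $G_y$ is finite locally free and $\lambda:T\to Y$ is a $G_y$-torsor.*

*Proof.* Let $\Omega_s=G_s/(G_y)_s$ be the orbit of $y_s$. It is a closed subscheme of $F_s$. It suffices to show that $\Omega_s=F_s$ for all $s$. Indeed, the orbit map $G\to F$ is then faithfully flat, by the fibrewise criterion. Its fibre $G_y$ is therefore finite locally free, and $G\to F$ is a $G_y$-torsor. Twisting by $T$ gives the lemma.

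(a) The canonical map $F_s\to[F_s/G_s]$ factors through $Y_s$, and hence through a gerbe. So it is locally isomorphic to the constant map $y_s$. This says that the identity of $F_s$ lifts locally to $G_s$, so $\Omega_s=F_s$.

(b) At points of codimension $0$ or $2$, the fibre $Y_s$ is reduced and connected. So (I1) and the argument of (a) apply.

At a point of codimension $1$, localize so that $S$ is the spectrum of a discrete valuation ring. Let $H\subset G$ be the flat closure of $(G_y)_K$. The map $T\times^G(G/H)\to Y$ is finite, has $S$-flat source, and is an isomorphism over $K$. By $(*)$ for $Y$, it is an isomorphism. Restricting along $x$ gives $G/H=F$.

(c) The map $\lambda_s$ factors through the closed subscheme $T_s\times^{G_s}\Omega_s$ of $Y_s$. This subscheme must then be all of $Y_s$, so $\Omega_s=F_s$. ∎

**Proof of Theorem A.** (1) Apply Theorem B to $E=f_*\mathcal O_Y$, and call the torsor $(\hat Y,G,\hat y)$. On $\hat Y$ there is an isomorphism $E_x\otimes\mathcal O_{\hat Y}\cong E_{\hat Y}$ that is the identity at $\hat y$. It turns the multiplication and unit of $E$ into maps between bundles pulled back from $S$. These maps come from $S$, so they are the multiplication and unit of $E_x$.

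The isomorphism is therefore one of algebras. Thus $G$ acts on $Y_x$, and $Y\cong\hat Y\times^GY_x$. Lemma 1(2) gives $\lambda$.

(2) Let $g:T\to X$ be the given torsor, with group $H$. Since $\mu$ is finite and faithfully flat, $E$ is a subbundle of $g_*\mathcal O_T$. So $g^*E$ is a subbundle of
$$g^*g_*\mathcal O_T=\mathcal O_T\otimes\mathcal O_H.$$
It defines a morphism $\gamma$ from $T$ to a Grassmannian of $\mathcal O_H$ over $S$.

By (N2), $g^*E$ is trivial on $T_K$. As $H^0(T_K,\mathcal O)=K$, the map $\gamma_K$ is constant. The Grassmannian is separated and $T$ is flat over $S$, so $\gamma$ is the constant map with value $\gamma(t)$. Thus $g^*E$ is a pull-back from $S$.

Theorem B now gives a unique $u:T\to\hat Y$. The equality $\lambda u=\mu$ follows from Lemma 1(2).

(3) Apply Lemma 8, using part (2) in case (c). ∎

The Galois correspondence of [AE] extends as well.

**Corollary 9.** *Let $X/S$ be admissible and $(T,H,t)$ an $\mathcal O$-connected torsor. Then $H'\mapsto T/H'$ is a bijection from finite locally free closed subgroups of $H$ to isomorphism classes of pointed essentially finite covers dominated by $T$.*

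*Proof.* The cover $T/H'=T\times^H(H/H')$ is essentially finite and dominated by $T$. Conversely, if $T$ dominates $Y$, then $Y=T\times^HY_x$ by Theorem A, and $Y=T/H_y$ by Lemma 8(c). The subgroup is recovered as the fibre over $y$ of the unique pointed map $T\to Y$. ∎

## 6. Proof of Theorem C

(1) Let $h:Z\to Y$ be the torsor, and put $\mathcal F=h_*\mathcal O_Z$. This bundle is NF by (F1). The generic fibre of $f_*\mathcal F$ is essentially finite by (I2) or (I3). It remains to show that $f_*\mathcal F$ is NF.

Fix a geometric point $\bar s$ of $S$, and put $\Phi=(Y_x)_{\bar s}$. By Theorem A(1), the pull-back of $f_*\mathcal F$ to $\hat Y_{\bar s}$ is the direct image of a numerically flat bundle $\mathcal F'$ on $\hat Y_{\bar s}\times\Phi$. Filter $\mathcal O_\Phi$ by ideals with one-dimensional successive quotients. This filters the direct image, and the quotients are the restrictions of $\mathcal F'$ to the subschemes $\hat Y_{\bar s}\times\{\text{point}\}$. So $f_*\mathcal F$ is NF by (F1).

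Under the additional hypotheses, $H^0(Y_s,\mathcal O)=k(s)$ as well. By (I1) and two applications of (I2), each $Z_s$ is inflexible. Theorem A(3)(a) then applies.

(2) Every torsor is an essentially finite cover. By Theorem A(1) and Lemma 1, it receives a morphism from an $\mathcal O$-connected torsor. Applying this to products of torsors shows that the $\mathcal O$-connected torsors $(T_i,G_i,t_i)$ form a cofiltered system. Its transition maps are unique, by Lemma 1. Put $\pi=\varprojlim G_i$.

For an affine $S$-group $H$ of finite presentation, we have $\operatorname{Hom}(\pi,H)=\varinjlim\operatorname{Hom}(G_i,H)$. For finite locally free $H$, send a homomorphism $G_i\to H$ to the torsor $T_i\times^{G_i}H$. This map is surjective by the previous paragraph, and injective by Lemma 1(1).

Taking $H=\mathrm{GL}(V)$ shows that every representation of $\pi$ on a vector bundle comes from some $G_i$. The resulting functor to essentially finite bundles is fully faithful by Lemma 1(3). It is essentially surjective by Theorem B.

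(3) Restrict to those $T_i$ that map to $\hat Y$. Then $Y=T_i\times^{G_i}Y_x$. By Lemma 8, $T_i\to Y$ is an $\mathcal O$-connected torsor under $(G_i)_y$. Also $\pi_y=\varprojlim(G_i)_y$.

Let $Z\to Y$ be a torsor. By part (1) and Theorem A(1), some $T_i$ has a pointed $X$-morphism to $Z$. By Lemma 1(2), this is a $Y$-morphism. Lemma 1(1), applied over $Y$, now shows as in part (2) that $\pi_y$ classifies pointed torsors over $Y$.

If $Y$ is an $H$-torsor, the orbit maps $G_i\to Y_x=H$ are faithfully flat homomorphisms with kernels $(G_i)_y$. Passing to the limit gives the exact sequence. ∎

## 7. Proof of Theorem D

Theorem A gives (1)⇒(2). Suppose now that $R$ is not regular of dimension at most $2$.

**Linear algebra.** The global dimension of $R$ is at least $3$. So some map $R^m\to R^l$ has a non-projective kernel $M$. Note that $R^m/M$ is torsion-free.

Choose $\varphi:R^n\to R^m$ with image $M$ and with $\varphi(e_n)=0$. Then $\ker\varphi$ is generated by the vectors $e_n+v$, for $v\in\ker\varphi\cap R^{n-1}$. Hence $\ker\varphi$ is a sum of free direct summands $N$ of $R^n$.

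Put $V=R^n\oplus R^m\oplus R^m$, and define
$$\sigma(a,b,c)=(a,c,b),\qquad W=\{(a,\varphi a,0):a\in R^n\}.$$
The submodule $W$ is the kernel of the surjection $q:V\to R^{2m}$ given by $q(a,b,c)=(b-\varphi a,c)$. Consider
$$J=(q,q\sigma):V\to R^{4m},\qquad J(a,b,c)=(b-\varphi a,\ c,\ c-\varphi a,\ b).$$
Its kernel is $\ker\varphi\subset R^n$. Its image is
$$I=\{(u_1,u_2,u_3,u_4):u_4-u_1=u_2-u_3\in M\}\cong M\oplus R^{2m}.$$
So $I$ is not projective, and $R^{4m}/I$ is torsion-free.

**The cover.** For a finite free module $N$, let $\alpha(N)$ be the Frobenius kernel of the corresponding vector group. Thus $\alpha(R^d)=\alpha_p^d$ and $\operatorname{Lie}\alpha(N)=N$.

Over $\mathbb F_p$, choose a supersingular elliptic curve $C$ and identify its Frobenius kernel with $\alpha_p$. Choose also an elliptic curve $D$ with a rational point $\tau$ of order $2$. For example, take $y^2=x^3-x$ if $p$ is odd, and $y^2+xy=x^3+1$ if $p=2$. Put
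$$A=(C^n\times C^m\times C^m\times D)_S,\qquad\Gamma=\alpha(V)\rtimes\langle\sigma\rangle.$$
Let $\alpha(V)$ act on $A$ by translations, and let $\sigma$ act by $(a,b,c,d)\mapsto(a,c,b,d+\tau)$. This defines a free action of $\Gamma$. Consider the tower
$$Y=A/\alpha(W)\longrightarrow A'=A/\alpha(V)\longrightarrow X=A/\Gamma,$$
with every scheme pointed by the image of $0$.

The first map is an $\alpha(R^{2m})$-torsor, and the second is a $\mathbb Z/2$-torsor. Both $Y$ and $A'$ are abelian schemes, and $X$ is smooth and projective with connected fibres. The cover $Y=A\times^\Gamma(\Gamma/\alpha(W))$ is essentially finite.

**There is no Galois closure.** Suppose that $\lambda:\hat Y\to Y$ is one, with group $G$. The torsor $A\to X$ is $\mathcal O$-connected and dominates $Y$. So it maps to $\hat Y$, equivariantly for a homomorphism $\psi:\Gamma\to G$. By (N3), $\psi_K$ is faithfully flat.

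Let $N\subset\ker\varphi$ be one of the direct summands above. Then $\alpha(N)$ is normal in $\Gamma$ and contained in $\alpha(W)$. So $A/\alpha(N)$ is another $\mathcal O$-connected torsor dominating $Y$, and it too maps to $\hat Y$. By the uniqueness in Lemma 1,
$$\psi\text{ is trivial on every such }\alpha(N).\tag{2}$$

By Lemma 1, the map $\hat Y\to A'$ is equivariant for a homomorphism $\varepsilon:G\to\mathbb Z/2$, and $\varepsilon\psi$ is the projection. The kernel $G^0$ of $\varepsilon$ is open and closed in $G$, hence finite locally free. The map $\hat Y\to A'$ is a $G^0$-torsor. By Lemma 1 over $A'$, the map $\lambda$ is equivariant for a homomorphism $\beta:G^0\to\alpha(R^{2m})$, and $\beta\psi$ is induced by $q$ on $\alpha(V)$.

The group $G^0_K$ is a quotient of $\alpha(V)_K$, so its relative Frobenius is trivial. By flatness, the same holds for $G^0$. Over a field, a finite group scheme with trivial Frobenius has order $p^{\dim\operatorname{Lie}}$. This has two consequences.

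* The cotangent module of $G^0$ along the identity has constant rank. As $R$ is reduced, it is projective. Hence $\mathfrak g=\operatorname{Lie}G^0$ is projective.
* The map $d\psi:V\to\mathfrak g$ is surjective over $K$, as one sees by comparing the orders of $\alpha(V)_K$, $\ker\psi_K$ and $G^0_K$.

Define
$$\rho=\bigl(d\beta,\ d\beta\circ\operatorname{Ad}\psi(\sigma)\bigr):\mathfrak g\to R^{4m}.$$
Then $\rho\circ d\psi=J$. By (2), $d\psi$ kills $\ker\varphi=\ker J$. Since $d\psi_K$ is surjective, $\rho_K$ is injective with image $I_K$. As $\mathfrak g$ is torsion-free, $\rho$ is injective. Moreover,
$$I\subset\rho(\mathfrak g)\subset I_K\cap R^{4m}=I.$$
So $I\cong\mathfrak g$ is projective, a contradiction. ∎

**Remark 10 (reducedness in codimension two is needed in Theorem B).** The following example is modelled on the Raynaud–Ogus–Gabber example in [dJO].

Let $S=\operatorname{Spec}\mathbb F_p[s_1,s_2]$, $U=S\setminus\{0\}$ and $A=C^2_S$. Let $\alpha_p$ act on $A$ through the map $a\mapsto(s_1a,s_2a)\in\alpha_p^2$. Let $X$ be the finite scheme over $A/\alpha_p^2$ defined by the invariant functions. It is normal. It is flat over $S$, because $\mathcal O_X$ is the kernel of a map of flat $\mathcal O_S$-modules and $\dim S=2$. So $X$ satisfies $(*)$.

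Take the bundle associated with $A\to A/\alpha_p^2$ and a faithful representation, and let $E$ be its pull-back to $X$. The torsor $T_U$ of Proposition 4 is the $\alpha_p$-torsor $A_U\to X_U$.

Suppose that $(T,G,t)$ is as in Theorem B. By flatness it maps to $A_U$ over $U$. By (1), the homomorphism $G|_U\to\alpha_p$ extends over $S$, and $T\times^G\alpha_p$ is equivariantly isomorphic to $A$. This is impossible, because $\alpha_p$ acts trivially on the fibre of $A$ over $0$.
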